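\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\uc}{\underline{c}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of the quasi-Hopf algebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Yang and Zhang which
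attaches a finite-dimensional quasi-Hopf algebra to a datum of finite Cartan
type, linking and root vector parameters, and a compatible $3$-cocycle. The
comultiplication and the associator both come from the carry rule for addition,
the antipode is solved from the axioms, and the presentation follows from a
coset decomposition. The argument also corrects two formulas for the antipode in
the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-Hopf algebras were introduced by Drinfeld \cite{Dr}. In finite dimension,
their module categories are the finite tensor categories with integer
Frobenius--Perron dimensions \cite{EO}. Explicit examples are therefore of
interest, especially those which cannot be twisted into Hopf algebras.

Many examples arise in the following way. One twists a pointed Hopf algebra by
an element of the tensor square of its group algebra, and then passes to the
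subalgebra generated by a smaller group and the skew-primitive elements. This
method is due to Gelaki \cite{G}. It was extended by Etingof and Gelaki
\cite{EG} and by Angiono \cite{A}, and it was interpreted as a
de-equivariantization in \cite{A,AGP}. Related quantum groups at even roots of
unity were constructed in \cite{GLO,N}. Yang and Zhang \cite{YZ} applied the
method to the Hopf algebras of Andruskiewitsch and Schneider \cite{AS}, allowing
nonzero linking and root vector parameters. Their main result,
\cite[Theorem 3.4]{YZ}, describes the resulting quasi-Hopf algebras by
generators, relations and explicit structure maps. Its proof expands the twisted
associator, the comultiplication and the two parts of the antipode in the
idempotents of the larger group, and regroups each of the four sums into
idempotents of the smaller group. The purpose of this paper is to prove the
theorem without these calculations. There are three simplifications.

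First, all the coefficients involved are values of one function $J$ on
$\Z^n\times\Z^n$. The carry rule
$\lfloor (a+b)/m\rfloor=\lfloor a/m\rfloor+\lfloor (a'+b)/m\rfloor$, where $a'$
is the remainder of $a$ modulo $m$, gives an identity for $J$. One application
of this identity yields the term $X\otimes 1$ of the comultiplication, and two
applications yield the associator. The remaining term is a restatement of the
hypothesis on the cocycle. See Lemma \ref{twist}.

Secondly, the twisted antipode need not be computed. Once $\beta=1$, the axioms
can be solved for $\alpha$ and for the antipode of each generator, and the
solutions visibly lie in the subalgebra. See Lemma \ref{antipode}. This replaces
the second half of the proof of \cite[Proposition 3.12]{YZ}, as well as the
corresponding verification left to the reader in \cite[Theorem 4.3]{EG}.

Thirdly, the presentation and the dimension of the subalgebra follow by
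splitting the ideal of relations along the cosets of the smaller group. No
manipulation of PBW bases is needed. See Lemma \ref{presentation}.

The twist itself is the one in \cite{YZ} and goes back to \cite{G}. Viewing such
a twist as a function on a lattice, multiplicative in one variable and
quasi-periodic in the other, is the idea behind Negron's balancing functions
\cite{N}, and periodicity arguments already occur in \cite{G,EG}. We quote two
results, both of which are also starting points of \cite{YZ}: Drinfeld's
twisting construction, and the existence of the Hopf algebras of \cite{AS}.
Nothing proved in \cite{YZ} is used.

The algebra, the comultiplication and the associator that we obtain are exactly
those of \cite[Theorem 3.4]{YZ}, under the same hypotheses. The two formulas
printed there for the antipode $(\mathcal S,\alpha,1)$ are not correct in
general. We show that there is exactly one antipode of this form and we give
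its formulas. All references to \cite{YZ} are to the arXiv text of June 2017.

Section 2 states the two quoted results. Section 3 contains the theorem, its
proof, and an example in which the printed antipode fails. We work over an
algebraically closed field $\kk$ of characteristic zero.

\section{Preliminaries}

\subsection{Quasi-Hopf algebras}
We follow the conventions of \cite{Dr}, so that the associator
$\Phi=\sum\Phi^1\otimes\Phi^2\otimes\Phi^3$ of a quasi-bialgebra $Q$ satisfies
$(\id\otimes\Delta)\Delta(a)=\Phi\,(\Delta\otimes\id)\Delta(a)\,\Phi^{-1}$.
Write $\Delta(a)=\sum a_1\otimes a_2$ and
$\Phi^{-1}=\sum\bar\Phi^1\otimes\bar\Phi^2\otimes\bar\Phi^3$. An antipode
$(\mathcal S,\alpha,\beta)$ consists of an algebra anti-homomorphism
$\mathcal S$ of $Q$ and elements $\alpha,\beta\in Q$ such that
\begin{gather}
\sum \mathcal S(a_1)\alpha a_2=\varepsilon(a)\alpha,\qquad
\sum a_1\beta \mathcal S(a_2)=\varepsilon(a)\beta\qquad(a\in Q),\label{ax1}\\
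\sum\Phi^1\beta \mathcal S(\Phi^2)\alpha\Phi^3=1,\qquad
\sum \mathcal S(\bar\Phi^1)\alpha\bar\Phi^2\beta \mathcal S(\bar\Phi^3)=1.
\label{ax2}
\end{gather}
A quasi-Hopf algebra is a quasi-bialgebra with an antipode.

\begin{theorem}[{\cite[\S1]{Dr}}]\label{Drinfeld}
Let $H$ be a Hopf algebra with antipode $S$, and let
$J=\sum J^1\otimes J^2\in H\otimes H$ be invertible, with
$(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1$. Then the algebra $H$,
with the counit $\varepsilon$ and with
\[
\Delta_J(a)=J\Delta(a)J^{-1},\qquad
\Phi_J=(1\otimes J)\,(\id\otimes\Delta)(J)\,(\Delta\otimes\id)(J)^{-1}\,
(J\otimes1)^{-1},
\]
is a quasi-Hopf algebra $H^J$. If $\sum J^1S(J^2)$ is invertible, then $H^J$ has
an antipode with $\beta=1$.
\end{theorem}

\subsection{The Hopf algebras of Andruskiewitsch and Schneider}
Let $\GG$ be a finite abelian group. A datum $\DD$ of finite Cartan type for
$\GG$ consists of elements $h_1,\dots,h_\theta$ of $\GG$, characters
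$\chi_1,\dots,\chi_\theta$ of $\GG$, and a Cartan matrix $(a_{ij})$ of finite
type, such that the scalars $q_{ij}=\chi_j(h_i)$ satisfy
$q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ and $q_{ii}\ne1$. As in \cite{AS,YZ}, the order
of $q_{ii}$ is assumed to be odd, and prime to $3$ on components of type $G_2$.
This order is constant on each connected component of the Dynkin diagram. We
write $i\sim j$ if $i$ and $j$ lie in the same component.

Let $R^+$ be the set of positive roots. If $\gamma\in R^+$ has coordinates $k_i$
in the basis of simple roots, put $\hgt\gamma=\sum k_i$,
$h_\gamma=\prod h_i^{k_i}$ and $\chi_\gamma=\prod\chi_i^{k_i}$, and let
$N_\gamma$ be the order of the $q_{ii}$ on the component of $\gamma$. Linking
parameters are scalars $\lambda_{ij}$, for $i<j$ and $i\nsim j$, which vanish if
$h_ih_j=1$ or $\chi_i\chi_j\ne\varepsilon$. Root vector parameters are scalars
$\mu_\gamma$, for $\gamma\in R^+$, which vanish if $h_\gamma^{N_\gamma}=1$ or
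$\chi_\gamma^{N_\gamma}\neq\varepsilon$.

From $\mu$ one defines elements $u_\gamma(\mu)\in\kk\GG$ recursively
\cite[\S2.2]{AS}. We need only the shape of the recursion:
\begin{equation}\label{recursion}
u_\gamma(\mu)=\mu_\gamma\bigl(1-h_\gamma^{N_\gamma}\bigr)
+\bigl(\text{a polynomial in the $u_\delta(\mu)$ with }
\hgt\delta<\hgt\gamma\bigr).
\end{equation}
In the notation of \cite{AS}, the last term is a linear combination of the
monomials $u^b=\prod_\delta u_\delta(\mu)^{b_\delta}$ for which
$\sum_\delta b_\delta\delta$ has smaller height than $\gamma$.

Let $F=\kk\langle X_1,\dots,X_\theta\rangle\rtimes\GG$ be the skew group algebra
defined by $gX_ig^{-1}=\chi_i(g)X_i$. Let $\RR\subset F$ consist of the elements
\begin{equation}\label{relators}
\begin{aligned}
&\ad_c(X_i)^{1-a_{ij}}(X_j) && (i\ne j,\ i\sim j),\\
&\ad_c(X_i)(X_j)-\lambda_{ij}(1-h_ih_j) && (i<j,\ i\nsim j),\\
&X_\gamma^{N_\gamma}-u_\gamma(\mu) && (\gamma\in R^+).
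\end{aligned}
\end{equation}
Here $\ad_c(X_i)(Y)=X_iY-q_{ij_1}\cdots q_{ij_k}YX_i$ for
$Y=X_{j_1}\cdots X_{j_k}$, and the root vectors $X_\gamma$ are the iterated
braided commutators of \cite[\S2.1]{AS}. Thus every element of $\RR$ has the
form $P-u$, where $u\in\kk\GG$ and $P$ is a polynomial in the $X_i$, homogeneous
in each of them.

\begin{theorem}[{\cite[Theorem 4.5]{AS}}]\label{AS}
The algebra $u(\DD,\lambda,\mu)=F/F\RR F$ is a Hopf algebra of dimension
$|\GG|\prod_{\gamma\in R^+}N_\gamma$, in which
$\Delta(X_i)=X_i\otimes1+h_i\otimes X_i$. Its group of group-like elements is
$\GG$; in particular, $\kk\GG$ embeds in it.
\end{theorem}

\section{Finite-dimensional quasi-Hopf algebras}

\subsection{General setup}
Let $\GG=\langle\bg_1\rangle\times\dots\times\langle\bg_n\rangle$, where $\bg_i$
has order $m_i^2$, and let $G$ be the subgroup generated by the elements
$g_i=\bg_i^{m_i}$. Fix primitive roots of unity $\xi_i$ of order $m_i^2$ and put
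$\zeta_i=\xi_i^{m_i}$. Given a datum $\DD$ for $\GG$, define integers
$0\le s_{lj},r_{lj}<m_j^2$ by
\[
h_l=\prod_j\bg_j^{s_{lj}},\qquad \chi_l(\bg_j)=\xi_j^{r_{lj}},
\]
and put $r_l=(r_{l1},\dots,r_{ln})$. For $x\in\Z^n$, let $x'$ be the vector of
remainders $x_i'=x_i-m_i\lfloor x_i/m_i\rfloor$.

We regard elements of $\kk\GG$ as functions of $x\in\Z^n$, by means of
$\bg_i(x)=\xi_i^{-x_i}$. Then $\kk\GG$ is the algebra of functions with period
$m_i^2$ in $x_i$ for every $i$, and $\kk G$ is the subalgebra of functions which
depend only on $x'$. Elements of the second and third tensor powers are
functions of $(x,y)$ and of $(x,y,z)$. In $u(\DD,\lambda,\mu)$ we have, for
$a\in\kk\GG$,
\begin{equation}\label{rules}
\begin{gathered}
(\Delta a)(x,y)=a(x+y),\qquad \varepsilon(a)=a(0),\qquad (Sa)(x)=a(-x),\\
a(x)\,X_l=X_l\,a(x-r_l),
\end{gathered}
\end{equation}
because these rules are linear in $a$ and hold for $a\in\GG$.

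\subsection{Quasi-Hopf algebras of Cartan type}
The following hypotheses are those of \cite[\S3.2]{YZ}. The parameters $\lambda$
and $\mu$ are called \emph{modified} if $\lambda_{ij}=0$ whenever
$h_ih_j\notin G$, and $\mu_\gamma=0$ whenever $h_\gamma^{N_\gamma}\notin G$. In
that case $\lambda_{ij}(1-h_ih_j)\in\kk G$, and \eqref{recursion} gives
$u_\gamma(\mu)\in\kk G$ by induction on the height. Hence
\[
\RR\subset F_0:=\kk\langle X_1,\dots,X_\theta\rangle\rtimes G.
\]
Let $\Gamma(\DD)$ be the set of families $\uc=(c_{ij})_{1\le i\le j\le n}$ of
integers $0\le c_{ij}<\gcd(m_i,m_j)$ such that, for all $l$ and all $i<j$,
\begin{gather}
c_{ii}r_{li}\equiv s_{li}\pmod{m_i}\quad(1\le i\le n),\qquad
c_{ij}r_{lj}\equiv0\pmod{m_j},\label{C1}\\
c_{ij}m_i\equiv0\pmod{m_j}.\label{C2}
\end{gather}
For $\uc\in\Gamma(\DD)$, define invertible elements of $\kk G$,
$(\kk G)^{\otimes2}$ and $(\kk G)^{\otimes3}$ by
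\begin{equation}\label{functions}
\begin{aligned}
\Theta_l(x)&=\prod_i\xi_i^{-s_{li}x_i'},\\
\Psi_l(x,y)&=\prod_{i\le j}\zeta_j^{-c_{ij}\lfloor(x_i'-r_{li})/m_i\rfloor y_j},\\
\Phi_{\uc}(x,y,z)&=\prod_{i\le j}\zeta_j^{\,c_{ij}\lfloor(x_i'+y_i')/m_i\rfloor z_j}.
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
Let $\lambda$ and $\mu$ be modified parameters for $\DD$, and let
$\uc\in\Gamma(\DD)$. Let
\[
A=u(\DD,\lambda,\mu,\Phi_{\uc})=F_0/F_0\RR F_0
\]
be the algebra generated by $G$ and $X_1,\dots,X_\theta$, subject to
$gX_lg^{-1}=\chi_l(g)X_l$ and to the vanishing of the elements \eqref{relators}.
Then $A$ is a quasi-Hopf algebra of dimension $|G|\prod_{\gamma\in R^+}N_\gamma$,
with associator $\Phi_{\uc}$, counit $\varepsilon(g)=1$, $\varepsilon(X_l)=0$,
and comultiplication
\begin{equation}\label{coproduct}
\Delta(g)=g\otimes g\quad(g\in G),\qquad
\Delta(X_l)=(X_l\otimes1)\Psi_l+\Theta_l\otimes X_l.
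\end{equation}
It has exactly one antipode of the form $(\mathcal S,\alpha,1)$, namely
\begin{equation}\label{formulas}
\alpha=\Phi_{\uc}(x,-x,x)^{-1},\qquad \mathcal S(g)=g^{-1},\qquad
\mathcal S(X_l)=-X_l\,\frac{\Psi_l(x,-x)}{\Theta_l(x-r_l)}.
\end{equation}
\end{theorem}

\begin{remark}
The translation into the notation of \cite{YZ} is as follows. Our $c_{ii}$,
$\xi_i$ and $\zeta_i$ are called $c_i$, $\zeta_{m_i^2}$ and $\zeta_{m_i}$ there,
and $\zeta_{m_im_j}^{m_i}=\zeta_j$. For $f=\prod g_i^{p_i}$ with $p=p'$, the
idempotent $1_f$ is the indicator function of the set $\{x: x'=p\}$, and the
integer $\varphi_{li}(f)$ equals $-m_i\lfloor(p_i-r_{li})/m_i\rfloor$. So
\eqref{functions} are the functions $\Theta_l$, $\Psi_l$ and $\phi_{\uc}$ of
\cite{YZ}, and \eqref{coproduct} reads
\[
\Delta(X_l)=\sum_{f,g\in G}\Psi_l(f,g)X_l1_f\otimes1_g
+\sum_{f\in G}\Theta_l(f)1_f\otimes X_l.
\]
The antipodes are compared in Subsection \ref{comparison}.
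\end{remark}

\subsection{The proof of Theorem \ref{main}}
Write $H=u(\DD,\lambda,\mu)$.

\begin{lemma}\label{presentation}
The natural map $A\to H$ is injective, and $H=\bigoplus_{\kappa\in T}A\kappa$
for any transversal $T$ of $G$ in $\GG$.
\end{lemma}

\begin{proof}
Let $\rho=P-u\in\RR$ and $\kappa\in\GG$. Since $P$ is homogeneous,
$\kappa P\kappa^{-1}=tP$ for a scalar $t$. The element
$\kappa\rho\kappa^{-1}-t\rho=(t-1)u$ lies in $\kk\GG$ and vanishes in $H$, so it
is zero by Theorem \ref{AS}. Hence $I=F_0\RR F_0$ is stable under conjugation by
$\GG$. As $F=\bigoplus_{\kappa\in T}F_0\kappa$, it follows that
$F\RR F=\bigoplus_{\kappa\in T}I\kappa$. Now pass to the quotient.
\end{proof}

From now on $A$ is a subalgebra of $H$. Put
\[
J(x,y)=\prod_{i\le j}\zeta_j^{-c_{ij}\lfloor x_i/m_i\rfloor y_j}.
\]
This function has period $m_j$ in $y_j$, and period $m_i^2$ in $x_i$ by
\eqref{C2}. So it is an invertible element of $\kk\GG\otimes\kk\GG$. Moreover
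$J(0,y)=J(x,0)=1$, and $\sum J^1S(J^2)=J(x,-x)$ is invertible. By Theorem
\ref{Drinfeld}, $H^J$ is a quasi-Hopf algebra having an antipode with $\beta=1$.

\begin{lemma}\label{twist}
We have $\Phi_J=\Phi_{\uc}$, and $\Delta_J$ is given on the generators of $A$ by
\eqref{coproduct}.
\end{lemma}

\begin{proof}
The definitions \eqref{functions} say that
\[
\Theta_l(x)=h_l(x'),\qquad \Psi_l(x,y)=J(x'-r_l,y),\qquad
\Phi_{\uc}(x,y,z)=J(x'+y',z)^{-1}.
\]
The function $J$ is multiplicative in its second variable, and
\begin{align}
J(x+y,z)&=J(x,z)\,J(x'+y,z),\label{carry}\\
J(x,r_l)&=\prod_i\zeta_i^{-s_{li}\lfloor x_i/m_i\rfloor}=h_l(x)/h_l(x').
\label{balance}
\end{align}
Indeed, \eqref{carry} is the rule
$\lfloor(x_i+y_i)/m_i\rfloor=\lfloor x_i/m_i\rfloor+\lfloor(x_i'+y_i)/m_i\rfloor$,
and \eqref{balance} follows from \eqref{C1}. Clearly $J$ commutes with
$g\otimes g$ for $g\in G$. By \eqref{rules},
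\begin{align*}
J(X_l\otimes1)J^{-1}&=(X_l\otimes1)\,\frac{J(x-r_l,y)}{J(x,y)}
=(X_l\otimes1)\,J(x'-r_l,y),\\
J(h_l\otimes X_l)J^{-1}&=(1\otimes X_l)\,\frac{h_l(x)\,J(x,y-r_l)}{J(x,y)}
=(1\otimes X_l)\,h_l(x'),\\
\Phi_J=\frac{J(y,z)\,J(x,y+z)}{J(x+y,z)\,J(x,y)}
&=\frac{J(x,z)\,J(y,z)}{J(x+y,z)}=J(x'+y',z)^{-1}.
\end{align*}
The first line uses \eqref{carry}, the second uses \eqref{balance}, and the
third uses \eqref{carry} twice.
\end{proof}

Thus $A$ is a quasi-subbialgebra of $H^J$, that is,
$\Delta_J(A)\subset A\otimes A$ and $\Phi_J^{\pm1}\in A^{\otimes3}$.

\begin{lemma}\label{antipode}
Let $Q$ be a quasi-bialgebra containing $A$ as a quasi-subbialgebra. Then every
antipode $(\mathcal S,\alpha,1)$ of $Q$ satisfies \eqref{formulas}.
\end{lemma}

\begin{proof}
For $a=g\in G$, the axioms \eqref{ax1} give $\mathcal S(g)=g^{-1}$ and
$g^{-1}\alpha g=\alpha$. So $\mathcal S$ acts on $\kk G$ by $x\mapsto-x$, and
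$\alpha$ commutes with $\kk G$. The first axiom in \eqref{ax2}, and the second
axiom in \eqref{ax1} for $a=X_l$, now read
\[
\Phi_{\uc}(x,-x,x)\,\alpha=1,\qquad
X_l\,\Psi_l(x,-x)+\Theta_l\,\mathcal S(X_l)=0.
\]
Solve for $\alpha$ and $\mathcal S(X_l)$, and move $\Theta_l^{-1}$ past $X_l$ by
\eqref{rules}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{presentation} and Theorem \ref{AS}, $A$ is a subalgebra of $H$ of
dimension $\dim H/[\GG:G]=|G|\prod_\gamma N_\gamma$. By Lemma \ref{twist}, it is
a quasi-subbialgebra of $H^J$ with the stated structure maps. Take an antipode
$(\mathcal S,\alpha,1)$ of $H^J$. Lemma \ref{antipode} with $Q=H^J$ shows that
$\alpha\in A$ and that $\mathcal S$ maps the generators of $A$ into $A$. Hence
this antipode restricts to an antipode of $A$, given by \eqref{formulas}. Lemma
\ref{antipode} with $Q=A$ gives uniqueness.
\end{proof}

\begin{remark}
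The family $\uc$ entered the proof only through the conditions
$\zeta_j^{c_{ij}m_i}=1$ and $\prod_j\zeta_j^{c_{ij}r_{lj}}=\zeta_i^{s_{li}}$. So
Theorem \ref{main} holds for every integer matrix $(c_{ij})_{1\le i,j\le n}$
satisfying them, with the products in \eqref{functions} taken over all pairs
$(i,j)$. When all the $\xi_i$ are equal and $r_{lj}=\delta_{lj}$, one may take
$c_{ij}=s_{ji}$. Up to conventions, this is the twist of \cite[\S4]{EG}.
\end{remark}

\subsection{An example concerning the antipode}\label{comparison}
Write $\mathcal S(X_l)=X_l\mathcal F_l$ with $\mathcal F_l\in\kk G$. For $x=x'$,
equations \eqref{formulas} and \eqref{balance} give
\[
\alpha(x)=\prod_{i\le j,\ x_i\ne0}\zeta_j^{-c_{ij}x_j},\qquad
\mathcal F_l(x)=-\Bigl(\prod_j\xi_j^{s_{lj}(x_j-r_{lj})}\Bigr)\Psi_l(x,r_l-x).
\]
The formula for $\alpha$ in \cite{YZ} omits the restriction $x_i\neq0$. The
formula for $\mathcal F_l$ there omits the sign and the product in parentheses.
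It also has a root of unity of order $m_i^2m_j^2$ where one of order $m_im_j$ is
needed. The next example shows that neither printed formula can be kept.

\begin{example}
Take $n=2$, $m_1=m_2=3$, $\theta=1$, $h_1=\bg_1$, $r_1=(1,0)$ and $\mu=0$. The
family $c_{11}=c_{12}=1$, $c_{22}=0$ belongs to $\Gamma(\DD)$. The algebra $A$
has dimension $81$, and the elements $X_1^k1_f$ with $0\le k<9$ and $f\in G$ form
a basis.

At $x=(0,1)$ we have $\Phi_{\uc}(x,-x,x)=1$, while the printed $\alpha$ has the
value $\zeta_2^{-1}$. So the first axiom in \eqref{ax2} fails for it. At
$x=(1,0)$ we have $\Psi_1(x,-x)=\Theta_1(x-r_1)=1$, and the printed
$\mathcal F_1$ has the value $1$. For $a=X_1$ it therefore gives
$\sum a_1\mathcal S(a_2)\,1_{g_1}=2X_11_{g_1}\ne0$, which contradicts
\eqref{ax1}.
\end{example}

\end{document}
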